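# A winding-number proof that infinite-type loxodromics exist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbott, Miller and Patel proved that a surface with an isolated puncture and a shift map has infinitely many intrinsically infinite-type mapping classes acting loxodromically on its relative arc graph. We give a short proof that uses only textbook surface topology and computes the distances along an orbit exactly. It rests on one observation: an embedded arc that crosses a rectangle with one hole passes either above the hole or below it.

## 1. Introduction

Let $\Sigma$ be a connected orientable surface without boundary, with an isolated puncture $p$, and put $M=\Sigma\cup\{p\}$. A *loop* is a simple closed curve in $M$ that passes through $p$ and bounds no disc. The *relative arc graph* $\mathcal A(\Sigma,p)$ has a vertex for each isotopy class of loops rel $p$. Two classes are adjacent if they have representatives meeting only at $p$. We write $d$ for the distance in this graph.

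A class $g\in\operatorname{Map}(\Sigma,p)$ is *loxodromic* if $m\mapsto g^m\alpha$ is a quasi-isometric embedding of $\mathbb Z$ for some loop $\alpha$. It is *intrinsically infinite-type* if it is not in the closure of the compactly supported mapping classes.

Let
$$P=\{z\in\mathbb C:\ |\operatorname{Im}z|\le 1,\ \ |z-k|\ge \tfrac14\text{ for all }k\in\mathbb Z\}.$$
Let $B$ be a connected orientable surface, other than a disc, whose boundary is one circle. Gluing a copy $B_k$ of $B$ into the $k$-th hole of $P$, for every $k$, gives a *shift strip*. The surface $\Sigma$ is *of type $\mathcal S$* if it admits a shift map. This means that it contains a properly embedded shift strip whose two ends $\operatorname{Re}z\to\pm\infty$ go to distinct ends of $\Sigma$. (The published version of [1] calls such surfaces *admissible*.)

**Theorem.** *Let $\Sigma$ be of type $\mathcal S$. There are a loop $\alpha$ and pairwise distinct classes $g_1,g_2,\ldots\in\operatorname{Map}(\Sigma,p)$ such that each $g=g_n$ has the following properties.*

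* **(a)** *$d(g^a\alpha,g^b\alpha)=|a-b|$ for all $a,b\in\mathbb Z$. In particular, $g$ is loxodromic.*
* **(b)** *$g$ is intrinsically infinite-type.*
* **(c)** *No nonzero power of $g$ preserves, up to isotopy, a finite-type subsurface that contains a loop.*

*If $B$ is noncompact, the two ends of the strip need not be distinct.*

### Previous results

Bavard [7] found the first intrinsically infinite-type loxodromic, on the plane minus a Cantor set. The existence of an infinite family on every surface of type $\mathcal S$ is the main theorem of Abbott, Miller and Patel [1, Theorem 1.1]. They code arcs on a flute surface and control cancellation in the codes under a product of three shifts. They then build a "starts like" function and pass to $\Sigma$ by a quasi-isometric embedding derived from [5].

In [2] the same authors treat a shift composed with a power of a Dehn twist, again by coding, cancellation and a "starts like" function. Abbott and Pham [3] describe laminations and boundary weights for maps in that family.

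Patel and Taylor [14] avoid coding for endperiodic maps of surfaces with finitely many ends, where punctures count as boundary components. They use the Behrstock inequality, the ordering of subsurfaces, and mapping classes with large displacement in a finite-type arc graph.

One can also obtain bare existence by multiplying a pseudo-Anosov map of a finite-type subsurface by a shift with disjoint support. This quotes the loxodromicity of pseudo-Anosov maps [5, 8, 12], and the resulting maps fail (c). Morales and Valdez [13] construct loxodromics that preserve no finite-type subsurface, but theirs fail (b).

### What is new

The contribution is the proof. It uses no coding, cancellation analysis, pseudo-Anosov theory, Behrstock inequality or Gromov hyperbolicity, and no result of [1] or [2]. It works directly on $\Sigma$ and for all $n$ at once.

On the flute, our maps are essentially those of [2] in which the twisting curve encloses $p$ and one other puncture. For these maps, (a) improves the quasi-axis of [2] to a geodesic axis of translation length one.

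The last sentence of the Theorem allows the one-ended shifts of [4]. It therefore covers the "sporadic" surfaces with infinitely many punctures, which are excluded in [1]. Each of these is obtained from $\mathbb C\setminus\mathbb Z$ by changes away from the strip.

The idea of bounding distance by an integer-valued Lipschitz function is Bavard's [7]. Studying point-pushing in the universal cover of the surface with $p$ filled in is familiar in finite type; see the trees of Kent, Leininger and Schleimer [11] and the levels of Zhang [16]. The genus count in (b) is a form of the usual argument for handle shifts; compare [15].

## 2. The maps

We first put $p$ inside the strip. Neither end of the strip is $p$, since $p$ is isolated and planar. If $p$ is a puncture of some $B_k$, narrow the strip to bypass that piece and renumber the others. The strip is now closed in $M$. Homeomorphisms of $M$ act transitively on points, so after moving the strip we may assume that
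$$p=-\tfrac12\in P\subset M .$$

Let $h\colon M\to M$ be the shift. On $P$ it is $h(z)=z+\rho(\operatorname{Im}z)$, where $\rho\ge0$ is smooth, equals $1$ on $[-\frac12,\frac12]$, and vanishes near $\pm1$. It carries $B_k$ to $B_{k+1}$ and is the identity outside the strip.

Choose a smooth function $\eta$ supported in $(\frac13,\frac23)$ with $\eta(\frac12)=1$. The formula
$$R_t(z)=e^{\pi i t\,\eta(|z|)}z$$
defines a flow on $M$, supported in an annulus in $\operatorname{int}P$. It turns the circle $|z|=\frac12$ through $t$ half-turns. Define
$$g_n=R_{2n+1}\circ h\qquad(n\ge1).$$
This map fixes $p$, because $h(p)=\frac12$ and $R_{2n+1}(\frac12)=-\frac12$. It also preserves $P$. Fix $n\ge1$ and write $g=g_n$.

Let $\alpha$ be the circle $|z|=\frac12$, which is a loop. Let $r$ be the segment $[-\frac12,-\frac14]$, which runs from $p$ to the hole inside $\alpha$. The flow preserves $|z|$, and both $h(\alpha)=\alpha+1$ and $h(r)=[\frac12,\frac34]$ lie outside $\alpha$ except for the point $\frac12$. Hence
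$$g\alpha\cap\alpha=\{p\},\qquad\text{and $r$ and $gr$ lie on opposite sides of $\alpha$.}\tag{1}$$

Let $\gamma$ be the path from $-\frac12$ to $\frac12$ that makes $2n+1$ clockwise half-turns along $\alpha$. If $s$ is a path in $P$ from $p$ to $\partial P$, the paths $R_t(h(s))$, for $0\le t\le 2n+1$, deform $h(s)$ to $g(s)$. Their terminal point is fixed, and their initial point runs backwards along $\gamma$. Thus $g(s)\simeq\gamma\cdot h(s)$ in $P$, rel endpoints. By induction,
$$g^m r\simeq\gamma\cdot(\gamma+1)\cdots(\gamma+m-1)\cdot(r+m)\qquad(m\ge0).\tag{2}$$

## 3. The height of a ray

The vertical *walls* $W_k=P\cap\{\operatorname{Re}z=k-\frac12\}$ cut $P$ into *cells*. The cell $Q_k$ between $W_k$ and $W_{k+1}$ is a rectangle with one hole. The path $\gamma+k$ runs in $Q_k$ from $W_k$ to $W_{k+1}$.

Let $\widetilde P$ be the universal cover of $P$, where $p$ is treated as an ordinary point. Each lifted wall separates $\widetilde P$. So the lifted cells are the vertices of a tree $T$ whose edges are the lifted walls.

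Fix a lift of the bi-infinite path $\cdots(\gamma-1)\cdot\gamma\cdot(\gamma+1)\cdots$. Let $\tilde p$ be the initial point of the lifted $\gamma$, and let $v_k$ be the lifted cell containing the lifted $\gamma+k$. The $v_k$ are distinct and consecutive ones are adjacent, so they form a line in $T$. A vertex of $T$ has *level* $k$ if its nearest vertex on this line is $v_k$.

A *ray* is an embedded arc in $P$ that starts at $p$ and meets $\partial P$ exactly in its terminal point, which is not on a wall. The *height* $\operatorname{ht}(s)$ of a ray $s$ is the level of the cell in which its lift from $\tilde p$ ends. It depends only on the homotopy class of $s$ rel endpoints. By (2),
$$\operatorname{ht}(g^mr)=m\qquad(m\ge0).\tag{3}$$

For an integer $N\ge0$, put $P_N=P\cap\{\operatorname{Re}z<N+\frac12\}$. To reach a level above $N$, a lifted ray must cross the wall between $v_N$ and $v_{N+1}$. Therefore
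$$s\subset P_N\ \Longrightarrow\ \operatorname{ht}(s)\le N.\tag{4}$$

**Lemma.** *If two rays meet only at $p$, their heights differ by at most $1$.*

*Proof.* Their union is a properly embedded arc $\delta$ in $P$. One lift of $\delta$ joins the terminal points of the two lifted rays. Forget $p$, and isotope $\delta$ rel endpoints so that it meets the walls transversely in as few points as possible.

The lift now never leaves a cell through the lifted wall by which it entered. Otherwise a subarc of $\delta$ and a segment of a wall would bound a disc in $P$, and pushing across an innermost such disc would remove two intersection points. So the cells visited by the lift form a geodesic in $T$.

Suppose the heights differ by at least $2$. Then this geodesic contains $v_{k-1},v_k,v_{k+1}$ for some $k$. The subarc $\delta'\subset Q_k$ that corresponds to $v_k$ has a lift joining the same two lifted walls as the lift of $\gamma+k$. Hence $\delta'$ and $\gamma+k$ are homotopic in $Q_k$, with endpoints sliding along the walls.

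Such a homotopy preserves the number of half-turns about the hole, measured after sliding the endpoints to the real axis. The path $\gamma+k$ makes $2n+1\ge3$ half-turns. But $\delta'$ is embedded, so it cuts the rectangle into two discs, one of which misses the hole. Thus $\delta'$ is homotopic to the top or the bottom side, and makes one half-turn. This is a contradiction. ∎

## 4. From rays to loops

We take loops to be transverse to $\partial P$ and to miss the endpoints of the walls. A loop $\beta$ is *tight* if it forms no bigon with $\partial P$. Here a *bigon* is a disc in $\Sigma$ bounded by an arc of $\beta$ and an arc of $\partial P$. Any loop can be made tight by repeatedly pushing it across innermost bigons. We need one standard fact.

> **(T)** If a tight loop $\beta$ is isotopic to a loop $\beta'\subset\operatorname{int}P$, then an isotopy of $P$ fixing $p$ and $\partial P$ carries $\beta'$ to $\beta$.

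Indeed, the bigon criterion [10, §§1.2.4 and 1.2.7] says that a tight loop minimizes intersection with $\partial P$ in its isotopy class. So $\beta\subset\operatorname{int}P$. No circle of $\partial P$ bounds a disc, so $\pi_1(P,p)\to\pi_1(M,p)$ is injective. Hence $\beta$ and $\beta'$, suitably oriented, are homotopic in $P$ rel $p$. Finally, essential simple based loops on an orientable surface that are homotopic rel basepoint are ambient isotopic rel basepoint [9, Theorem 4.1].

**Proposition.** *Let $m>N\ge0$. If $\beta$ is a loop with $\beta\cap P\subset P_N$, then $d(\beta,g^m\alpha)\ge m-N$.*

*Proof.* Take a geodesic of length $\ell$ from $\beta$ to $g^m\alpha$ in $\mathcal A(\Sigma,p)$. We replace it by a sequence of rays.

*Step 1: tight representatives.* Tighten $\beta$ to a loop $\beta_0$. Each new arc runs alongside an arc of $\partial P$ whose endpoints are in $P_N$, so still $\beta_0\cap P\subset P_N$.

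Given a tight $\beta_j$, represent the next vertex by a loop meeting $\beta_j$ only at $p$. Every bigon between this loop and $\partial P$ misses $\beta_j$, since otherwise $\beta_j$ would cut off a bigon of its own. So we can tighten the new loop in the complement of $\beta_j$.

This gives tight representatives $\beta_0,\dots,\beta_\ell$ of the vertices, with consecutive ones meeting only at $p$. By (T), $\beta_\ell$ lies in $\operatorname{int}P$ and encloses the $m$-th hole. In particular $\beta_\ell\ne\beta_0$, so $\ell\ge1$.

*Step 2: a ray $s_j$ for each loop $\beta_j$.* If $\beta_j$ meets $\partial P$, let $s_j$ be a subarc of $\beta_j$ running from $p$ until it first meets $\partial P$.

Otherwise $\beta_j$ is a Jordan curve in $\operatorname{int}P$, and it separates $M$ into two sides. The inside contains a hole and the outside contains the edges of the strip, so each side contains a ray. The neighbours of $\beta_j$ in the sequence all lie on one side: if there are two, they are at distance $2$, so they meet away from $p$. Call the other side *free*, and choose $s_j$ in the free side, meeting $\beta_j$ only at $p$.

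Then $s_j$ and $s_{j+1}$ meet only at $p$. This is immediate if at least one of them is a subarc of its loop. If neither is, the free side of $\beta_j$ is connected, misses $\beta_{j+1}$, and has $\beta_j$ in its closure. It therefore lies in the side of $\beta_{j+1}$ that contains $\beta_j$, and so the two free sides are disjoint.

*Step 3: the first and last rays.* We can take $s_0\subset P_N$. This is automatic if $s_0$ is a subarc of $\beta_0$. Otherwise $\beta_0$ is a Jordan curve in $P_N$, and each of its sides contains a ray lying in $P_N$. By (4), $\operatorname{ht}(s_0)\le N$.

By (1) and (3), the rays $g^mr$ and $g^{m+1}r$ lie on opposite sides of $g^m\alpha$ and have heights $m$ and $m+1$. The isotopy in (T) carries them to rays of the same heights on opposite sides of $\beta_\ell$. Take $s_\ell$ to be the one in the free side. The Lemma now gives
$$m-N\ \le\ \operatorname{ht}(s_\ell)-\operatorname{ht}(s_0)\ \le\ \ell.\qquad∎$$

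## 5. Proof of the Theorem

**(a)** By (1), $d(\alpha,g\alpha)\le1$, so $d(\alpha,g^m\alpha)\le m$ for $m\ge1$. A small isotopy moves $\alpha$ into $P_0$, so the Proposition gives $d(\alpha,g^m\alpha)\ge m$. Since $g$ is an isometry, (a) follows.

**(b)** Suppose that $g$ lies in the closure of the compactly supported classes. By the usual description of the topology (see [6]), $g$ then agrees on any given compact subset of $\Sigma$ with some compactly supported homeomorphism $u$.

If $B$ is noncompact, choose $u$ to agree with $g$ near $\partial B_0$. Then $u(B_0)=B_1$. This is impossible, because $u$ fixes the points of $B_0$ outside a compact set.

If $B$ is compact, it has positive genus. Here, and only here, we use that the two ends of the strip are distinct. There is a properly embedded subsurface $U\subset M$ with compact boundary that contains the far right of the strip and misses the far left. After changing $U$ within a compact set, we may assume that it meets the interior of the strip exactly in the part $\operatorname{Re}z\ge\frac32$, including the pieces $B_k$ with $k\ge2$. Then
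$$g(U)\subset U\qquad\text{and}\qquad B_2\subset U\setminus g(U).$$

Choose $u$ to agree with $g$ near $\partial U$, so that $u(U)=g(U)$. Let $K$ be a compact subsurface whose interior contains $\partial U$, $B_2$ and the support of $u$. Then $u$ maps $K\cap U$ homeomorphically onto $K\cap g(U)$. But $K\cap U$ contains $K\cap g(U)$ and $B_2$ as disjoint subsurfaces, so its total genus is strictly larger. This is a contradiction.

**(c)** Suppose that $g^k$, with $k\ge1$, preserves a finite-type subsurface $F$ that contains a loop $\beta$. Every loop in $F$ can be isotoped into one fixed compact subset of $M$, and this subset meets $P$ within some $P_N$. For every multiple $m>N$ of $k$, the Proposition gives
$$m-N\le d(g^m\beta,g^m\alpha)=d(\beta,\alpha).$$
The right side is finite because $\mathcal A(\Sigma,p)$ is connected [5], so this fails for large $m$.

**The $g_n$ are distinct.** We have $g_ng_{n'}^{-1}=R_{2(n-n')}$. The flow drags $p$ around $\alpha$, so this map acts on $\pi_1(M,p)$ as conjugation by $\alpha^{\pm(n-n')}$. That group is free and nonabelian, and $\alpha\ne1$ in it. So the action is nontrivial when $n\ne n'$. ∎

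## References

1. C. Abbott, N. Miller, P. Patel, *Infinite-type loxodromic isometries of the relative arc graph*, Algebr. Geom. Topol. 25 (2025), 563–644. arXiv:2109.06106.
2. C. Abbott, N. Miller, P. Patel, *Shift maps are not type-preserving*, Geom. Dedicata 219 (2025), article 82. arXiv:2212.09156.
3. C. Abbott, P. Pham, *Limiting laminations and boundary weights for infinite-type mapping classes*, arXiv:2609.25435.
4. C. Abbott, H. Hoganson, M. Loving, P. Patel, R. Skipper, *A new construction of subgroups of big mapping class groups*, arXiv:2109.05976.
5. J. Aramayona, A. Fossas, H. Parlier, *Arc and curve graphs for infinite-type surfaces*, Proc. Amer. Math. Soc. 145 (2017), 4995–5006.
6. J. Aramayona, N. Vlamis, *Big mapping class groups: an overview*, in *In the Tradition of Thurston*, Springer, 2020, 459–496.
7. J. Bavard, *Hyperbolicité du graphe des rayons et quasi-morphismes sur un gros groupe modulaire*, Geom. Topol. 20 (2016), 491–535.
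8. J. Bavard, A. Walker, *Two simultaneous actions of big mapping class groups*, arXiv:1806.10272.
9. D. B. A. Epstein, *Curves on 2-manifolds and isotopies*, Acta Math. 115 (1966), 83–107.
10. B. Farb, D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.
11. A. Kent, C. Leininger, S. Schleimer, *Trees and mapping class groups*, J. Reine Angew. Math. 637 (2009), 1–21.
12. H. Masur, Y. Minsky, *Geometry of the complex of curves I: Hyperbolicity*, Invent. Math. 138 (1999), 103–149.
13. I. Morales, F. Valdez, *Loxodromic elements in big mapping class groups via the Hooper–Thurston–Veech construction*, Algebr. Geom. Topol. 22 (2022). arXiv:2003.00102.
14. P. Patel, S. Taylor, *Constructing endperiodic loxodromics of infinite-type arc graphs*, arXiv:2211.00678.
15. P. Patel, N. Vlamis, *Algebraic and topological properties of big mapping class groups*, Algebr. Geom. Topol. 18 (2018), 4109–4142.
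16. C. Zhang, *Invariant geodesics in the curve complex under point-pushing pseudo-Anosov mapping classes*, arXiv:1303.4002.
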